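# Payne–Pólya–Weinberger and Yang inequalities for Klein–Gordon operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta_1\le\beta_2\le\cdots$ be the eigenvalues of $\sqrt{-\Delta+m^2}$ restricted to a bounded open subset of $\mathbb R^d$, and let $\overline\beta_k$ be the mean of the first $k$. Harrell and Yıldırım Yolcu proved $\beta_{k+1}\le(1+\frac2{d-1})\overline\beta_k$ for $d\ge2$. We replace $d-1$ by $d-\frac14$, in every dimension $d\ge1$, and prove a mass-dependent quadratic inequality that implies theirs. By a topological method we also prove $\beta_{k+1}<(1+\frac2d)\beta_k$ for all $k$ and $d$. The best constant in this last inequality is shown to fall short of $1+\frac2d$ by a quantity of exact order $d^{-5/3}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be nonempty, bounded and open, let $m\ge0$, and let $0\le V\in L^\infty(\Omega)$. We write $T$ both for $\sqrt{-\Delta+m^2}$ on $\mathbb R^d$ and for its symbol, and we put $|D|=\sqrt{-\Delta}$.

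Let $\mathcal Q$ be the closure of $C_c^\infty(\Omega)$ in $H^{1/2}(\mathbb R^d)$. It is stable under multiplication by Lipschitz functions. The form
$$h[u]=\|T^{1/2}u\|^2+\int V|u|^2,\qquad u\in\mathcal Q,$$
defines an operator on $L^2(\Omega)$ with eigenvalues $m<\beta_1\le\beta_2\le\cdots$ and an orthonormal eigenbasis $(u_j)$. For $V=0$ this is the Klein–Gordon operator of [HY]. Put
$$\overline\beta_k=\frac1k\sum_{j\le k}\beta_j,\qquad \theta(E)=1-\frac{m^2}{E^2}.$$

### Previous results

For $d\ge2$ and $V=0$, Harrell and Yıldırım Yolcu [HY] proved
$$(d-1)\sum_j\frac{(z-\beta_j)_+^2}{\beta_j}\le2\sum_j(z-\beta_j)_+. \tag{1}$$
Their main theorem [HY, Theorem 2.1] is (1) solved for $z=\beta_{k+1}$. It gives
$$\beta_{k+1}\le\frac{d+1}{d-1}\,\overline\beta_k\le\frac{d+1}{d-1}\,\beta_k. \tag{2}$$
To my knowledge these are still the best established bounds of their kind, even for $k=1$. Later papers such as [Yi, Yo] sharpen the volume-dependent Berezin–Li–Yau bound of [HY] instead.

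An inequality of Chen and Zeng [CZ] for $(-\Delta)^s$, as quoted in [Z], includes $s=\frac12$ and would give $\beta_2/\beta_1\le1+2(d-1)/d^2$ for $m=0$. That case is incorrect. It gives $\beta_2=\beta_1$ on an interval, and $3/2$ on a disc, where the ratio is about $1.72$ [DKK]. The derivation (see [Z, Lemma 3.1]) needs $\langle u_1,|D|^{-1}u_1\rangle\le1/\beta_1$, whereas Jensen's inequality gives the strict opposite. The proof of (1) needs only the direction given by Jensen's inequality.

For the Dirichlet Laplacian, the classical bounds are $\lambda_{k+1}-\lambda_k\le\frac4d\overline\lambda_k$ (Payne–Pólya–Weinberger) and Yang's inequalities; see [HS, AH]. Ashbaugh and Benguria [AB] found the sharp bound for $\lambda_2/\lambda_1$. Huang, Song, Zhou and Zou [HSZZ] recently extended it to all consecutive ratios in the plane. These results do not apply here, because our operator is not a function of the Dirichlet Laplacian.

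### New results

The three theorems below hold for all $d\ge1$, all $k\ge1$, and all $\Omega,m,V$ as above.

Let $\nu=\frac d2-1$, and let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$. Set $L=2,2,\frac32,\frac43$ for $d=1,2,3,4$ respectively, and $L=1$ for $d\ge5$. Define
$$\delta=j_{\nu+1}^2-j_\nu^2,\qquad \sigma=\frac13+\frac{2(\nu^2-1)}{3j_\nu^2},\qquad z_d=j_{\nu+1}\left(\frac{2(d-1+L)}{L\delta}-\frac{\sigma}{L^2}\right)^{1/2}.$$

**Theorem 1.** We have
$$\frac{\beta_{k+1}}{\beta_k}\le\frac{z_d}{z_d-1}<1+\frac2d .$$
Moreover, let $\Lambda_d$ be the supremum of $\beta_{k+1}/\beta_k$ over all $k,\Omega,m,V$. There are absolute constants $c,C>0$ such that
$$1+\frac2d-Cd^{-5/3}\le\Lambda_d\le1+\frac2d-cd^{-5/3}. \tag{3}$$

**Theorem 2.** With $\theta=\theta(\overline\beta_k)\in(0,1]$,
$$\beta_{k+1}\le\Big(1+\frac{2\theta}{d-\theta/4}\Big)\overline\beta_k\le\frac{4d+7}{4d-1}\,\overline\beta_k .$$

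**Theorem 3.** For every $z>0$,
$$\sum_j\Big(d-\frac{\theta(\beta_j)}2\Big)\beta_j^{-1/2}(z-\beta_j)_+^2\le2\sum_j\theta(\beta_j)\,\beta_j^{1/2}(z-\beta_j)_+ . \tag{4}$$
This family of inequalities implies (1). The constant $2$ cannot be lowered.

**Corollary 4.** For $d\ge4$, we have $\beta_{k+1}-\beta_k\le\frac2d\,\overline\beta_k$.

The constants compare as follows; the last row is rounded up.

| $d$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| [HY], both ratios | none | 3 | 2 | 5/3 | 3/2 |
| $\beta_{k+1}/\overline\beta_k$, Theorem 2 | 11/3 | 15/7 | 19/11 | 23/15 | 27/19 |
| $\beta_{k+1}/\beta_k$, Theorem 1 | 2.884 | 1.966 | 1.639 | 1.473 | 1.383 |

Theorems 2 and 3 also have the correct nonrelativistic limit. If $V=0$ and $\Omega$ is Lipschitz, then $2m(\beta_j-m)\to\lambda_j$ as $m\to\infty$, and the two theorems become exactly Yang's inequalities
$$\lambda_{k+1}\le\Big(1+\frac4d\Big)\overline\lambda_k,\qquad \sum_j(z-\lambda_j)_+^2\le\frac4d\sum_j\lambda_j(z-\lambda_j)_+.$$
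Inequalities (1) and (2) give no information in this limit.

I do not determine $\Lambda_d$ exactly, nor whether $\beta_{k+1}\le(1+\frac2d)\overline\beta_k$ always holds.

## 2. Proofs of Theorems 2 and 3

For a function $F$ of $\xi$, write
$$F_{lj}=\int F\,\overline{\hat u_l}\,\hat u_j\,d\xi,\qquad \langle F\rangle_j=F_{jj}.$$
Since $V\ge0$, we have $\langle T\rangle_j\le\beta_j$. Jensen's inequality therefore gives
$$\langle G(T)\rangle_j\ge G(\beta_j),\qquad \langle K(T)\rangle_j\le K(\beta_j) \tag{5}$$
for $G$ convex and decreasing, and for $K$ concave and increasing.

Let $v=\nabla_\xi T=\xi/T$, so that $|v|^2=\theta(T)$. We use the vector fields $b=\varphi(T)v$, where $\varphi(E)=\sqrt E$ or $\varphi(E)=\sqrt{1+\kappa E}-1$ with $\kappa>0$. Both are continuous, lie in $W^{1,1}_{\rm loc}$, and satisfy $|b|\le C\sqrt T$. Their divergence is
$$\operatorname{div}b=G(T),\qquad G(E)=\theta(E)\varphi'(E)+(d-\theta(E))\frac{\varphi(E)}E. \tag{6}$$

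The next lemma combines the symmetrization of [HS] with an auxiliary operator, in the spirit of [AH]. The useful feature is that $t_j$ may depend on $j$.

**Lemma 5.** Let $\gamma_j=(z-\beta_j)_+$. For any numbers $t_j>0$,
$$\sum_j\gamma_j^2\langle\operatorname{div}b\rangle_j\le\sum_j\frac{\gamma_j}{2t_j}\big\langle|b+t_jv|^2\big\rangle_j .$$

*Proof.* Let $X_{lj}=\int\overline{u_l}\,ixu_j\,dx\in\mathbb C^d$. Since $xu_j\in L^2(\Omega)$, we have $-\nabla\hat u_j=\sum_lX_{lj}\hat u_l$ in $L^2$.

The components of $xu_j$ and $xu_l$ lie in $\mathcal Q$. Testing the two eigenvalue equations against them and subtracting gives
$$(\beta_l-\beta_j)X_{lj}=-\int T\,\nabla(\overline{\hat u_l}\hat u_j)\,d\xi=v_{lj}.$$
Put $c_{lj}=\operatorname{Re}(\overline{b_{lj}}\cdot X_{lj})$ and $e_{lj}=\operatorname{Re}(\overline{b_{lj}}\cdot v_{lj})$. Then $c$ is antisymmetric, $e$ is symmetric, and $e_{lj}=(\beta_l-\beta_j)c_{lj}$.

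The function $\hat u_j$ is smooth, and $b\hat u_j$ and $\nabla\hat u_j$ lie in $L^2$. Integration by parts gives $\langle\operatorname{div}b\rangle_j=2\sum_lc_{lj}$, and the series converges absolutely.

Only finitely many $\gamma_j$ are nonzero, and $\gamma_j-\gamma_l=\tau_{lj}(\beta_l-\beta_j)$ with $0\le\tau_{lj}\le1$. Hence
$$\sum_j\gamma_j^2\langle\operatorname{div}b\rangle_j=\sum_{j,l}(\gamma_j^2-\gamma_l^2)c_{lj}=\sum_{j,l}\tau_{lj}(\gamma_j+\gamma_l)e_{lj}\le2\sum_j\gamma_j\sum_l(e_{lj})_+ .$$
Finally, $(e_{lj})_+\le|b_{lj}+t_jv_{lj}|^2/(4t_j)$. Summing over $l$ with Bessel's inequality completes the proof. ∎

**Proof of Theorem 2.** Take $z=\beta_{k+1}$, $t_j=1$ and $\varphi=\eta-1$, where $\eta(E)=\sqrt{1+\kappa E}$. By (6),
$$G(E)=\kappa\Big(\frac{\theta(E)}{2\eta}+\frac{d-\theta(E)}{\eta+1}\Big)=\kappa\Big(\frac1{2\eta}+\frac{d-1}{\eta+1}+\frac{\kappa m^2}{2E\eta(\eta+1)^2}\Big).$$
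Sums and products of nonnegative, decreasing, convex functions have the same three properties. So $G$ is positive, decreasing and convex. Also $\frac12|b+v|^2=K(T)$, where
$$K(E)=\tfrac12\theta(E)\eta^2=\tfrac12\big(1+\kappa E-\kappa m^2E^{-1}-m^2E^{-2}\big)$$
is increasing and concave.

Lemma 5 and (5) give $\sum_{j\le k}\Phi(\beta_j)\le0$, where
$$\Phi(E)=(z-E)^2G(E)-(z-E)K(E).$$
The first term is convex on $(0,z]$, and the second derivative of $-(z-E)K$ is $2K'-(z-E)K''\ge0$ there. So $\Phi$ is convex, and $\Phi(\overline\beta_k)\le0$. It follows that
$$z-\overline\beta_k\le K(\overline\beta_k)/G(\overline\beta_k).$$
Choose $\kappa=3/\overline\beta_k$. At $E=\overline\beta_k$ we then have $\eta=2$, $K=2\theta$ and $G=(d-\theta/4)/\overline\beta_k$. ∎

**Proof of Theorem 3.** Take $\varphi=\sqrt E$. Then
$$G(E)=\big(d-\tfrac12\theta(E)\big)E^{-1/2}=(d-\tfrac12)E^{-1/2}+\tfrac12m^2E^{-5/2}$$
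is decreasing and convex. For $t>0$,
$$|b+tv|^2=(T-m^2T^{-1})+2t(T^{1/2}-m^2T^{-3/2})+t^2(1-m^2T^{-2})$$
is increasing and concave in $T$. Lemma 5 with $t_j=\sqrt{\beta_j}$, together with (5), gives (4).

For sharpness, use Weyl's law $\#\{j:\beta_j\le z\}\sim c_d|\Omega|z^d$ (see [HY, §3]) and the identity
$$(d-\tfrac12)\int_0^1t^{d-3/2}(1-t)^2\,dt=2\int_0^1t^{d-1/2}(1-t)\,dt.$$
They show that the ratio of the two sides of (4) tends to $1$ as $z\to\infty$.

To deduce (1), let $F_a(z)=\sum_j\beta_j^{-a}(z-\beta_j)_+^2$. The inequality
$$(d-a)F_a(z)\le2\sum_j\beta_j^{1-a}(z-\beta_j)_+\quad\text{for all }z>0$$
says precisely that $z^{-(d+2-a)}F_a(z)$ is nondecreasing. Since $\theta\le1$, (4) gives this for $a=\frac12$, while (1) is the case $a=1$. Taylor's formula at $x=1$ gives, for $x>0$,
$$x^{-1/2}(1-x)_+^2=(1-x)_+^2+\int_0^1(t-x)_+^2\,\mu(t)\,dt,\qquad \mu(t)=\tfrac3{16}t^{-7/2}(5+2t+t^2)>0.$$
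Hence
$$z^{1/2}F_1(z)=F_{1/2}(z)+\int_0^1F_{1/2}(tz)\,\mu(t)\,dt.$$
Dividing by $z^{d+3/2}$ shows that $z^{-(d+1)}F_1(z)$ is nondecreasing. ∎

## 3. Proof of the ratio bound in Theorem 1

We construct a matrix-valued multiplier $P$ of norm at most $1$ such that
$$P(T-z)P\le T-(z-1)$$
on $\mathbb R^d$. This is obtained by taking the operator square root of a second-order inequality. A topological argument then gives a translate of $P$ that maps some vector built from $u_1,\dots,u_k$ to a vector orthogonal to all of them.

Taking the radial profile of $P$ to be a quotient of two solutions follows [AB]. The case $\ell=0$ of identity (13) below is analogous to an identity of Song and Zhang [SZ] for the Laplacian. The choice of centre goes back to Weinberger [W] for $k=1$, and for $d=2$ it is the winding-number argument of [HSZZ].

Throughout, $r=|x|$ and
$$s(r)=\frac{2Lr^2}{L^2+r^2},\qquad U_n(r)=\frac{2L(n-1+L)}{L^2+r^2}=(n-1+L)\frac{s(r)}{r^2}.$$

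### 3.1. The constant $z_d$

**Lemma 6.** We have $z_d>\frac d2+1$ for all $d$, and $z_d>\frac d2+1+\frac1{4d-1}$ for $d\ge4$.

*Proof.* We use $j_{-1/2}=\pi/2$, $j_{1/2}=\pi$ and the six-decimal values
$$j_0=2.404826,\quad j_1=3.831706,\quad j_{3/2}=4.493409,\quad j_2=5.135622,\quad j_{5/2}=5.763459.$$
They give
$$z_1>1.531,\quad z_2>2.036,\quad z_3>2.567,\quad z_4>3.117,\quad z_5>3.613,$$
which settles $d\le5$.

In any dimension, let $\phi$ be the normalized ground state of the Dirichlet Laplacian on the unit ball. Schafheitlin's formula [Wa, §5.14] gives $\int r^2\phi^2=\sigma$. The functions $x_\alpha\phi$ are orthogonal to $\phi$, and $\sum_\alpha\|\nabla(x_\alpha\phi)\|^2=j_\nu^2\sigma+d$. The second Dirichlet eigenvalue is $j_{\nu+1}^2$, so $\delta\sigma\le d$.

Now let $d\ge6$, so that $L=1$ and $\nu\ge2$. Using $\delta\sigma\le d$ twice,
$$z_d^2\ge\frac{d\,j_{\nu+1}^2}{\delta}\ge d+\sigma j_\nu^2=(\nu+2)^2+\frac{j_\nu^2-(\nu+2)(\nu+4)}3. \tag{7}$$
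The function $j_\nu-\nu$ is positive and concave on $[0,\infty)$ [E], hence nondecreasing. So $j_\nu\ge\nu+3.1$ for $\nu\ge2$, and (7) gives
$$z_d^2\ge(\nu+2)^2+\tfrac23>\Big(\nu+2+\frac1{4d-1}\Big)^2.$$
Since $\nu+2=\frac d2+1$, the lemma follows. ∎

### 3.2. A Hardy inequality

**Lemma 7.** Let $\psi=r^\ell f(r)Y(x/r)\in C_c^\infty(\mathbb R^d)$, where $Y$ is a normalized spherical harmonic of degree $\ell$. With $n=d+2\ell$,
$$2\langle\psi,|D|\psi\rangle+\|\psi\|^2\ge\int_0^\infty U_n|f|^2r^{n-1}dr.$$
For $d=1$, the degrees $\ell=0,1$ correspond to even and odd functions.

*Proof.* By Bochner's relation, $\hat\psi(\xi)$ equals $(-i)^\ell|\xi|^\ell Y(\xi/|\xi|)$ times the $n$-dimensional Fourier transform of the radial function $f$. It therefore suffices to prove $2|D|+1\ge U_n$ on $\mathbb R^n$.

On $\mathbb R^n\times[0,\infty)$ let
$$F(x,y)=(y+L)^{L/2}\big(r^2+(y+L)^2\big)^{-(n-1+L)/2}.$$
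Direct differentiation gives
$$-\frac{\Delta F}F=\frac{L(2-L)}{4(y+L)^2}\ge0,\qquad -\frac{\partial_yF}{F}\Big|_{y=0}=\frac{U_n-1}2.$$
Hence every smooth, compactly supported $W$ on the closed half-space satisfies
$$\iint|\nabla W|^2\ge\iint\nabla F\cdot\nabla\frac{|W|^2}F\ge\int\frac{U_n-1}2\,|W(x,0)|^2dx.$$
The infimum of the left side over all extensions $W$ of $f$ is $\langle f,|D|f\rangle$. ∎

### 3.3. The radial profile

Fix $z$ with $\frac d2+1\le z<z_d$, and put $R=j_{\nu+1}/z$. Let $p$ be the regular solution, with $p(0)=1$, of
$$-p''-\frac{d-1}rp'+U_d\,p=z^2p. \tag{8}$$
Let $w$ be a positive multiple of $r^{-\nu}J_{\nu+1}(zr)$. It is positive on $(0,R)$, vanishes at $0$ and $R$, and solves
$$-w''-\frac{d-1}rw'+\frac{d-1}{r^2}w=z^2w. \tag{9}$$

**Lemma 8.** On $[0,R]$ we have $p>0$ and $p'\le0$.

*Proof.* We use a rank-one lower bound for $U_d$, as in Bazley's method of intermediate problems. Let $\phi_R$ be the normalized Dirichlet ground state of the ball $B_R$. By Cauchy–Schwarz,
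$$\int U_d|f|^2\ge\frac{|\langle\phi_R,f\rangle|^2}{\int\phi_R^2/U_d}=\frac{2L(d-1+L)}{L^2+\sigma R^2}\,|\langle\phi_R,f\rangle|^2 .$$
Let $j_{\nu,2}>j_{\nu+1}$ be the second positive zero of $J_\nu$. For radial $f\in H_0^1(B_R)$ we obtain
$$\int\big(|\nabla f|^2+U_d|f|^2\big)\ge\min\Big\{\frac{j_\nu^2}{R^2}+\frac{2L(d-1+L)}{L^2+\sigma R^2},\ \frac{j_{\nu,2}^2}{R^2}\Big\}\|f\|^2 .$$
Both entries of the minimum exceed $z^2=j_{\nu+1}^2/R^2$; for the first, this is equivalent to $z<z_d$. If $p(r_0)=0$ for some $r_0\le R$, then $p\mathbf 1_{B_{r_0}}$ would have Rayleigh quotient $z^2$, a contradiction.

Finally, $U_d\le2d\le z^2$, so $(r^{d-1}p')'\le0$ by (8). Hence $p'\le0$. ∎

The quotient $w/p$ has positive derivative at $0$ and vanishes at $0$ and $R$. Let $\rho\in(0,R)$ be its first critical point, and normalize $w$ so that $w(\rho)=p(\rho)$. Then also $w'(\rho)=p'(\rho)$. Define
$$g=w/p\ \text{ on }[0,\rho],\qquad g=1\ \text{ on }[\rho,\infty).$$
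Thus $0\le g\le1$. On $[0,\rho]$ the function $q=rg'/g$ satisfies $q\ge0$, $q=1+O(r^2)$ and $q(\rho)=0$.

**Lemma 9.** On $[0,\rho]$ we have $q\ge1-s$. In particular, $s\ge1$ on $[\rho,\infty)$.

*Proof.* Since $q\ge0$, we need only consider the interval where $s\le1$. Equations (8) and (9) give two forms of the same Riccati equation:
$$rq'=(1-q)(d-1+q)-r^2U_d-2q\,\frac{rp'}p, \tag{10}$$
$$rq'=(1-q)(d-1-q)-r^2U_d+2q\Big(1-\frac{rw'}w\Big). \tag{11}$$

We use the following comparison principle. Suppose $e=O(r^2)$ and $re'+ce\ge0$, where $c=c_0+O(r^2)$ is continuous and $c_0\ge-1$. Then $e\ge0$, because $e(r)\,r^{c_0}\exp\int_0^r(c(\tau)-c_0)\frac{d\tau}\tau$ is nondecreasing and tends to $0$ as $r\to0$.

*Case $d\ge5$.* Here $L=1$, so $r^2U_d=ds$ and $rs'=s(2-s)$. Put $e=q-1+s$. By (10) and $p'\le0$,
$$re'+(d-2s+e)e\ge2s(1-s)\ge0 .$$
Hence $e\ge0$.

*Case $d\le4$.* The function $\tilde w=w/r$ is positive on $[0,R)$ and satisfies $-(r^{d+1}\tilde w')'=z^2r^{d+1}\tilde w$. It is therefore decreasing, and integration gives
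$$1-\frac{rw'}w=-\frac{r\tilde w'}{\tilde w}\ge\frac{z^2r^2}{d+2}\ge\frac{(d+2)r^2}4.$$
Put $t=r^2$ and $a=(2L-1)/L^2$. The condition $s\le1$ means $t\le1/a$. On that interval $s\ge at$, because $s$ is concave in $t$. For $e=q-1+at$, equation (11) gives
$$re'+\Big(d-2+2at-\frac{d+2}2t-e\Big)e\ge tB(t),$$
where
$$B(t)=ad+a^2t+\frac{d+2}2(1-at)-\frac{2L(d-1+L)}{L^2+t}.$$
The function $B$ is concave, and $B(1/a)=a(2-L)\ge0$. For $d=1,2,3,4$ we have $B(0)=\frac14,\frac12,\frac12,\frac14$ respectively. So $B\ge0$ on $[0,1/a]$, and $q\ge1-at\ge1-s$ there.

The last assertion follows because $q(\rho)=0$ and $s$ is increasing. ∎

### 3.4. The operator inequality

Let $\Gamma_1,\dots,\Gamma_d$ be the standard Hermitian Clifford matrices of size $N=2^{\lfloor d/2\rfloor}$, so that $\Gamma_\alpha^2=I$ and distinct $\Gamma_\alpha$ anticommute. For even $d$ we take them block off-diagonal. For $\omega\in\mathbb S^{d-1}$ put $S(\omega)=\sum_\alpha\omega_\alpha\Gamma_\alpha$, so that $S^2=I$. Define
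$$P(x)=g(r)\,S(x/r).$$
This matrix function is Hermitian, bounded and Lipschitz, and $P^2=g^2I$.

**Proposition 10.** For all $\psi\in H^1(\mathbb R^d;\mathbb C^N)$,
$$\|\nabla(P\psi)\|^2+z^2\int(1-g^2)|\psi|^2\le\|(|D|+1)\psi\|^2 .$$

*Proof.* **Angular part.** Let $\mu_\ell=\ell(\ell+d-2)$. Let $\chi=\sum_\ell\chi_\ell$ be the decomposition of a smooth $\mathbb C^N$-valued function on the sphere into spherical harmonics. We claim that
$$\|\nabla_\omega(S\chi)\|^2\le\sum_\ell\mu_{\ell+1}\|\chi_\ell\|^2. \tag{12}$$
For $d=1$ the left side is zero.

For $d\ge2$, multiplication by $S$ splits as $S_++S_-$, where $S_\pm$ changes the degree by $\pm1$ and $S_+^*=S_-$. From $S^2=I$ we get $S_\pm^2=0$, so the ranges of $S_+$ and $S_-$ are orthogonal. The left side of (12) therefore equals
$$\sum_{\ell\ge0}\mu_{\ell+1}\|S_+\chi_\ell\|^2+\sum_{\ell\ge1}\mu_{\ell-1}\|S_-\chi_\ell\|^2.$$
Since $\|S_+\chi_\ell\|^2+\|S_-\chi_\ell\|^2=\|\chi_\ell\|^2$, inequality (12) follows.

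**Reduction to one variable.** By density we may assume $\psi\in C_c^\infty$. Expand $\psi$ into terms $r^\ell f(r)Y(\omega)$, where $Y$ runs through an orthonormal basis of $\mathbb C^N$-valued spherical harmonics. These terms are also orthogonal for the forms of $-\Delta$ and $|D|$.

With $n=d+2\ell$, such a term has Dirichlet integral $\int|f'|^2r^{n-1}dr$, and $\mu_{\ell+1}-\mu_\ell=n-1$. Also $|\partial_r(P\psi)|=|\partial_r(g\psi)|$. By (12) and Lemma 7, it suffices to show for each term that
$$\int_0^\infty\Big[|f'|^2+(U_n-z^2)|f|^2-|(gf)'|^2-\Big(\frac{n-1}{r^2}-z^2\Big)|gf|^2\Big]r^{n-1}dr\ge0 .$$

**The region $r>\rho$.** Here the bracket equals $\big(U_n-\frac{n-1}{r^2}\big)|f|^2$. This is nonnegative because $s\ge1$.

**The region $r<\rho$.** Write $f=p\zeta$, so that $gf=w\zeta$. Integrate by parts, using (8), (9) and $U_n-U_d=2\ell s/r^2$. The boundary term $r^{n-1}(pp'-ww')|\zeta|^2$ vanishes at both $0$ and $\rho$. Since $rw'/w=q+rp'/p$, the integral over $(0,\rho)$ equals
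$$\int_0^\rho\Big[(p^2-w^2)|\zeta'|^2+\frac{2\ell}{r^2}\Big(s-g^2(1-q)-(1-g^2)\frac{rp'}p\Big)|f|^2\Big]r^{n-1}dr. \tag{13}$$
We have $w^2\le p^2$ and $p'\le0$. By Lemma 9, $s-g^2(1-q)\ge s(1-g^2)\ge0$. So (13) is nonnegative. ∎

We now apply the Heinz–Kato inequality [K], in the following form. Let $A,B\ge0$ be self-adjoint operators on two Hilbert spaces. Let $\mathcal J$ be a contraction between these spaces that maps $D(A)$ into $D(B)$, with $\|B\mathcal J\psi\|\le\|A\psi\|$. Then $\|B^{1/2}\mathcal J\psi\|\le\|A^{1/2}\psi\|$ for all $\psi\in D(A^{1/2})$.

Take $A=T+1$, $B=T\oplus z$ and the isometry $\mathcal J\psi=(P\psi,\sqrt{1-g^2}\,\psi)$. By Proposition 10 and $T\ge|D|$,
$$\|B\mathcal J\psi\|^2\le\|(|D|+1)\psi\|^2+m^2\|\psi\|^2\le\|A\psi\|^2.$$
The Heinz–Kato inequality thus gives, for $\psi\in H^{1/2}(\mathbb R^d;\mathbb C^N)$,
$$\|T^{1/2}P\psi\|^2+z\big(\|\psi\|^2-\|P\psi\|^2\big)\le\|T^{1/2}\psi\|^2+\|\psi\|^2 .$$
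The same holds for every translate $P_a=P(\cdot-a)$, $a\in\mathbb R^d$. Moreover $V|P_a\psi|^2\le V|\psi|^2$. Extending $h$ componentwise, we obtain
$$h[P_a\psi]-z\|P_a\psi\|^2\le h[\psi]-(z-1)\|\psi\|^2,\qquad \psi\in\mathcal Q\otimes\mathbb C^N. \tag{14}$$

### 3.5. Choice of the centre

Let $\mathcal E=\operatorname{span}(u_1,\dots,u_k)\otimes\mathbb C^N$.

**Lemma 11.** There exist $a\in\mathbb R^d$ and $0\ne\psi\in\mathcal E$ with $P_a\psi\perp\mathcal E$.

*Proof.* Let $M(a)$ be the compression of $P_a$ to $\mathcal E$. It has the form $\sum_\alpha A_\alpha(a)\otimes\Gamma_\alpha$, with Hermitian $k\times k$ matrices $A_\alpha(a)$ that depend continuously on $a$. Since $\Omega$ is bounded, $M(-t\omega)\to I_k\otimes S(\omega)$ as $t\to\infty$, uniformly in $\omega\in\mathbb S^{d-1}$.

Suppose that every $M(a)$ is invertible. Then $\omega\mapsto I_k\otimes S(\omega)$ is homotopic to a constant map through invertible Hermitian matrices, which are block off-diagonal if $d$ is even. For $d=1$ this is impossible, since $I_k$ and $-I_k$ have different signatures. For $d\ge2$ we use the Clifford description of the Bott generators [ABS].

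- If $d$ is even, an off-diagonal block of $S$ generates $\pi_{d-1}(GL(\infty,\mathbb C))\cong\mathbb Z$.
- If $d\ge3$ is odd, the reduced class of the bundle of positive eigenspaces of $S$ generates $\widetilde K(\mathbb S^{d-1})\cong\mathbb Z$.

In either case $I_k\otimes S$ represents $k$ times a generator, while a constant map represents zero. This is a contradiction, so some $M(a)$ has a nonzero null vector $\psi$. ∎

**Conclusion.** A dilation multiplies all eigenvalues by a common factor and preserves the class of admissible $(\Omega,m,V)$. So we may assume $\beta_{k+1}=z$.

Take $a$ and $\psi$ from Lemma 11. The left side of (14) is nonnegative because $P_a\psi\perp\mathcal E$. Also $h[\psi]\le\beta_k\|\psi\|^2$. Hence $\beta_k\ge z-1$, that is,
$$\frac{\beta_{k+1}}{\beta_k}\le\frac z{z-1}.$$
Letting $z\uparrow z_d$ and applying Lemma 6 proves the first assertion of Theorem 1. ∎

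**Proof of Corollary 4.** By the bound just proved and Theorem 2,
$$\beta_{k+1}-\beta_k\le\frac{\beta_{k+1}}{z_d}\le\frac{4d+7}{(4d-1)z_d}\,\overline\beta_k.$$
For $d\ge4$, Lemma 6 gives $z_d>\frac d2+1+\frac1{4d-1}=\frac d2\cdot\frac{4d+7}{4d-1}$. ∎

## 4. Proof of (3)

We use the expansion $j_\nu=\nu+1.855\ldots\,\nu^{1/3}+O(\nu^{-1/3})$ [Wa, Ch. XV].

**Upper bound.** By (7), $z_d\ge\nu+0.6\,\nu^{1/3}$ for large $d$. Hence $z_d/(z_d-1)\le1+\frac2d-cd^{-5/3}$ for large $d$. Since $z_d>\frac d2+1$ in every dimension, this holds for all $d$ after decreasing $c$.

**Lower bound.** It suffices to treat $d\ge2$. Let $\Omega=B_1$ be the unit ball, with $m=0$ and $V=0$. By [FFTW], every second eigenfunction is odd. Take $u_2$ real, and let $W(\cdot,y)=e^{-y|D|}u_2$ be its harmonic extension to $y>0$. By Plancherel's theorem,
$$\iint|\nabla W|^2=\beta_2,\qquad \iint|\partial_yW|^2=\beta_2/2.$$
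Applying Cauchy–Schwarz to $1=-2\iint_{B_1\times(0,\infty)}W\,\partial_yW$ gives
$$\iint\frac{W^2}{r^2}\ge\iint_{B_1\times(0,\infty)}W^2\ge\frac1{2\beta_2}.$$

Let $\widetilde W(r,y)$ be the root mean square of $W(\cdot,y)$ over the sphere of radius $r$. It has finite Dirichlet integral, and its trace is normalized in $L^2$ and vanishes outside $B_1$. So the trace lies in $\mathcal Q$. Since $W$ is odd in $x$, its spherical means vanish, and the Poincaré inequality on spheres gives
$$\beta_1\le\iint|\nabla\widetilde W|^2\le\iint\big(|\partial_rW|^2+|\partial_yW|^2\big)\le\beta_2-(d-1)\iint\frac{W^2}{r^2}\le\beta_2-\frac{d-1}{2\beta_2}.$$
The min–max principle and $\langle f,|D|f\rangle\le\|f\|\,\|\nabla f\|$ give $\beta_1\le\beta_2\le j_{\nu+1}$. Therefore
$$\Lambda_d\ge\frac{\beta_2}{\beta_1}\ge1+\frac{d-1}{2j_{\nu+1}^2}=1+\frac2d-O(d^{-5/3}).$$
This completes the proof of Theorem 1. ∎
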